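\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\EE}{\mathbb E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of the Binyamini--Salant estimate]{A short proof of the sharp zero estimate for trajectories of polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binyamini and Salant proved that, under a D-property, a nonzero integer polynomial of degree and logarithmic height at most $t$ has maximum at least $e^{-Ct^n}$ on a fixed piece of a trajectory of a polynomial vector field in $\CC^n$. Their main theorem gives such a bound for unmixed ideals of every dimension over a number field.

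We give a short proof of that theorem. It rests on one pointwise Rolle-type inequality for Chow forms. We apply it twice: along the given trajectory, and along the trajectory through a generic point of a variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a polynomial vector field on $\CC^n$ with algebraic coefficients, and write $D_r=\{z\in\CC:|z|<r\}$. Fix a holomorphic trajectory $\gamma:\overline{D_1}\to\CC^n$ of $\xi$ with Zariski dense image. Nesterenko \cite{N96} showed that, under a local condition called the D-property, a nonzero polynomial $p$ vanishes along $\gamma$ at a given point to order $O((\deg p)^n)$. Binyamini and Salant \cite{BS} found an archimedean counterpart, which is a main input to the counting theorem of \cite{BHKS}. It is stated in the following terms.

\begin{Def}[global D-property and order, \cite{BS}]
The field $\xi$ has the \emph{global D-property} if some nonzero polynomial belongs to every nonzero $\xi$-invariant prime ideal. The \emph{order} of a polynomial $p$ is $\ord_\gamma p=-\ln\max_{\overline{D_1}}|p\circ\gamma|$.
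\end{Def}

\begin{MainThm}[{\cite[Theorem 1]{BS}}; see \S\ref{sec:corollaries}]\label{thm:intro}
If $\xi$ has the global D-property, there is $C=C(\xi,\gamma)$ such that
\[
  \ord_\gamma p\le C\,(\deg p+\ln H)^n
\]
for every nonzero $p\in\mathbb Z[x_1,\dots,x_n]$ whose coefficients have modulus at most $H$.
\end{MainThm}

The bounds of \cite{BS} for the number of zeroes, and for $|p\circ\gamma|$ outside small discs, follow from such an estimate by Jensen's formula and Cartan's lemma. Theorem~\ref{thm:intro} is itself a special case of the main theorem of \cite{BS}, which allows any number field, unmixed ideals of any dimension, and the weaker \emph{arithmetic D-property}. We prove that general statement, Theorem~\ref{thm:main} below.

Like \cite{BS}, we use Nesterenko's induction on dimension, in which a variety is cut by the derivative of a polynomial vanishing on it. The simplification lies in what this induction requires.
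\begin{enumerate}
\item The analysis in \cite{BS} uses the Bernstein index, Cartan-type lower bounds, the Voorhoeve index and a comparison of exceptional sets. We replace the maximum by an average, which is additive on cycles, and integrate an inequality valid at every point (Proposition~\ref{prop:rolle}). The analysis reduces to the sub-mean value inequality and the identity $\Delta|\varphi|=|\varphi'|^2/|\varphi|$.
\item To bound the number of derivatives needed to leave a prime ideal, \cite{BS} adapts the proof of \cite[Lemma 13]{B}. That proof rests on a theory of local multiplicities of cycles and on a separate multiplicity estimate. We need neither, because the same Proposition~\ref{prop:rolle} gives the bound.
\item Nesterenko's theorem on polynomials of low degree and height in a prime ideal \cite{N85} is quoted in \cite{BS}. Here it follows from a short packing argument.
\end{enumerate}
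Beyond textbook algebra and function theory, we quote only the defining properties of Chow forms, Gelfond's inequality, and an upper bound for the ordinary Hilbert function. The estimates we need from elimination theory are proved in the appendix.

Several of the ideas are borrowed. The lemmas of \S\ref{sec:chow} are versions of standard facts from the elimination theory of Nesterenko and Philippon \cite{NP,P}. Proposition~\ref{prop:rolle} is a variant of their metric B\'ezout inequality (cf.\ \cite[Chapter 3, Proposition 4.11]{NP}) and an archimedean analogue of \cite[Lemma 8]{B}. Proposition~\ref{prop:cutting} corresponds to \cite[Lemma 5.4]{N96} and \cite[\S5]{BS}, and the chain of cycles in its proof is modelled on \cite[Lemma 13]{B}. The average order imitates Nevanlinna's proximity function. The identity above is the one behind the Hardy--Stein formula, and combining such an integral bound with concavity is the classical route to the lemma on the logarithmic derivative.

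\subsection*{AI Disclosure}
This note, including its proofs, was written by an AI system.

\section{Preliminaries}

\subsection{Our setting}\label{sec:setting}

From now on we work projectively. Let $K\subset\CC$ be a number field, let $n\ge1$, and let $\xi=\sum_{i=0}^np_i\,\partial/\partial x_i$, where the $p_i\in K[x_0,\dots,x_n]$ are homogeneous of a common degree. Let $\gamma$ be a holomorphic map from a neighbourhood of $\overline{D_1}$ to $\CC^{n+1}-\{0\}$ that is nonconstant as a map to $\PP^n$. We assume $\xi(\gamma(z))=a(z)\gamma'(z)$ with $a$ holomorphic, and put $\Gamma=\gamma(\overline{D_{1/e}})$. This includes the setting of \cite[\S2.2]{BS}.

The letter $C$ denotes constants greater than $1$ that depend only on $n,K,\xi,\gamma$ and may change at each occurrence. We write $A\ll B$ for $A\le CB$, and $A=O(B)$ for $|A|\le CB$.

A \emph{form} is a nonzero homogeneous element of $K[x_0,\dots,x_n]$. A \emph{variety} $V\subsetneq\PP^n$ is always defined and irreducible over $K$, and $I_V$ is its prime ideal. Points are represented by nonzero vectors. A \emph{cycle} is a sum $\sum m_iV_i$ of varieties of equal dimension with positive integer coefficients.

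\subsection{Norms and heights}

For a vector or a polynomial, $|\cdot|$ is the largest modulus of a coordinate or coefficient. Let $q=q_1\cdots q_m$ be a complex polynomial of degree $D$, in a number of variables bounded in terms of $n$. Then
\begin{equation}\label{eq:norms}
  |q|\le\max_{|x|\le1}|q(x)|\le C^D|q|,
  \qquad
  C^{-D}|q|\le\prod_i|q_i|\le C^D|q|.
\end{equation}
The second estimate is Gelfond's inequality. For a non-archimedean absolute value, Gauss's lemma gives $|q|_v=\prod|q_i|_v$. See \cite[\S1.6]{BG} for both.

As in \cite{NP,BS}, $v$ runs over the absolute values of $K$. There is one for each embedding $K\to\CC$, including $|\cdot|_{\rm id}=|\cdot|$, and the non-archimedean ones are normalized so that the product formula holds. For $q\ne0$ over $K$ put $h(q)=\sum_v\ln|q|_v\ge0$. For a form $F$ put $t(F)=\deg F+h(F)$.

For $\omega,\beta\in\CC^{n+1}-\{0\}$ let $|\omega\wedge\beta|=\max_{i,j}|\omega_i\beta_j-\omega_j\beta_i|$, and
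\[
  \|\omega-\beta\|=\frac{|\omega\wedge\beta|}{|\omega|\,|\beta|}\le2,\qquad
  \rho_{\omega,V}=\min_{\beta\in V}\|\omega-\beta\|,\qquad
  \|F\|_\omega=\frac{|F(\omega)|}{|F|\,|\omega|^{\deg F}}.
\]
We also write $M_V(F)=\max\{|F(\beta)|:\beta\in V,\ |\beta|=1\}$.

\subsection{Chow forms}\label{sec:chow}

We recall the following from \cite[Chapter 3, \S4]{NP}. A variety $V$ of dimension $r$ and degree $d$ has a Chow form $f_V(u_0,\dots,u_r)$, unique up to a scalar. It is an irreducible polynomial over $K$, homogeneous of degree $d$ in each vector $u_j$. It vanishes exactly when the hyperplanes $u_j\cdot x=0$ have a common point on $V$. The Chow form of a cycle $Z=\sum m_iV_i$ is $f_Z=\prod f_{V_i}^{m_i}$. The Chow form of a homogeneous unmixed ideal $I$ is that of a cycle supported on its zero locus. All quantities attached to $I$ in \cite{BS} are those of this cycle, so it suffices to treat cycles.

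For a cycle $Z$ of dimension $r$, put $\deg Z=\sum m_i\deg V_i$, $h(Z)=h(f_Z)$ and $t(Z)=\deg Z+h(Z)$. Let $S_0,\dots,S_r$ be skew-symmetric matrices of variables, and regard $\chi_\omega f_Z=f_Z(S_0\omega,\dots,S_r\omega)$ as a polynomial in their entries. Define
\[
  |Z(\omega)|=\frac{|\chi_\omega f_Z|}{|f_Z|\,|\omega|^{(r+1)\deg Z}},
  \qquad \lambda_Z(\omega)=-\ln|Z(\omega)|\in(-\infty,+\infty].
\]
By \eqref{eq:norms} and Gauss's lemma, $\lambda_Z\ge-C\deg Z$ and
\begin{equation}\label{eq:additive}
  \lambda_Z=\sum m_i\lambda_{V_i}+O(\deg Z),
  \qquad t(Z)\ll\sum m_i\,t(V_i)\ll t(Z).
\end{equation}

The next three lemmas are proved in the appendix. In them, $V$ is a variety of dimension $r$ and degree $d$, and $f=f_V$. In the first two we also allow $V=\PP^n$, with $f=\det$.

\begin{Lem}[Poisson formula]\label{lem:poisson}
Let $u=(u_1,\dots,u_r)$ have entries in an algebraically closed extension of $K$. Then
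\[
  f(u_0,u)=\prod_{i=1}^d u_0\cdot\beta_i,
\]
where either all $\beta_i$ are zero, or they represent, possibly with repetitions, all the points of $V$ on the hyperplanes $u_1,\dots,u_r$.

If $r\ge1$ and $G\notin I_V$ is a form of degree $\delta\ge1$, there is a cycle $V\cdot G$ of dimension $r-1$ and degree $d\delta$, with a Chow form $g$ satisfying $g(u)=\prod_iG(\beta_i)$ for all such $u$.
\end{Lem}

For complex $u$, \eqref{eq:norms} shows that, up to factors between $C^{-d}$ and $C^d$,
\begin{equation}\label{eq:factors}
  \prod_i|\beta_i|\approx|f(u_0,u)|,\qquad
  \prod_i|\omega\wedge\beta_i|\approx|f(S_0\omega,u)|.
\end{equation}
The right-hand sides are norms of polynomials in $u_0$ and in $S_0$ respectively.

\begin{Lem}[heights]\label{lem:heights}
\leavevmode
\begin{enumerate}
\item If $F$ is a form and $\xi F\ne0$, then $t(\xi F)\ll t(F)$ and $|\xi F|\ge C^{-t(F)}|F|$.
\item For $G$ and $g$ as in Lemma~\ref{lem:poisson}, we have $t(V\cdot G)\ll t(V)t(G)$ and
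\[
  |g|\ge C^{-t(V)t(G)}|f|^\delta|G|^d,\qquad
  M_V(G)\ge C^{-t(V)t(G)/d}|G|.
\]
\item For a nonconstant form $P$, the cycle $\Div P:=\PP^n\cdot P$ satisfies $t(\Div P)\ll t(P)$ and $|(\Div P)(\omega)|\le C^{t(P)}\|P\|_\omega$.
\end{enumerate}
\end{Lem}

\begin{Lem}[distances]\label{lem:distances}
\leavevmode
\begin{enumerate}
\item Every form $F$ satisfies $\|F\|_\beta\le\|F\|_\omega+C^{\deg F}\|\omega-\beta\|$.
\item $\rho_{\omega,V}^{(r+1)d}\le C^d|V(\omega)|$.
\item If $r\ge1$, there is $b\in V$ at which no form outside $I_V$ vanishes, and a number $c_V$ such that $\rho_{\omega,V}\le c_V|V(\omega)|$ for all $\omega$ near $b$.
\end{enumerate}
\end{Lem}

\subsection{Order}

Let $\EE$ denote the average over $z\in D_{1/4}$ with respect to area. The \emph{order} of a cycle, as in \cite{BS}, and its \emph{average order} are
\[
  \ord_\Gamma Z=\min_{\omega\in\Gamma}\lambda_Z(\omega),\qquad
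  \av Z=\EE\lambda_Z(\gamma(z)).
\]
Since $1/4<1/e$, we have $\ord_\Gamma Z\le\av Z$.

\section{Sketch of proof of the main theorem}

We bound $\av V$ for a variety $V$ of codimension $k$. The following notion drives the induction.

\begin{Def}
A \emph{cutting form} for a variety $V$ of positive dimension is a form $F\in I_V$ such that $\xi F$ is nonconstant and does not lie in $I_V$.
\end{Def}

\begin{enumerate}
\item For a cutting form $F$ we bound $\lambda_V$ pointwise by $2\lambda_{V\cdot\xi F}$ plus an error. Along any trajectory the error is governed by $|\varphi'|^2/|\varphi|$, where $\varphi$ is the restriction of $F$.
\item This ratio is integrable. Averaging along $\gamma$ gives
\[
  \av V\le2\av(V\cdot\xi F)+C\,t(V)t(F).
\]
\item The same ratio is bounded near a multiple zero of $\varphi$. Using this along the trajectory through a generic point of $V$, we find a cutting form with $t(F)\ll t(V)^{1/k}$, unless $V$ is covered by the D-property.
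\item The cycle $V\cdot\xi F$ has codimension $k+1$ and $t(V\cdot\xi F)\ll t(V)^{(k+1)/k}$. The bound $t^{n/\codim}$ therefore passes from $V\cdot\xi F$ to $V$.
\end{enumerate}

\section{Rolle-type inequalities}\label{sec:rolle}

\subsection{The pointwise inequality}

\begin{Prop}\label{prop:rolle}
Let $F$ be a cutting form for $V$. If $\omega\in\CC^{n+1}-\{0\}$ and $\kappa\ge0$ satisfy $\|\xi F\|_\omega^2\le\kappa\|F\|_\omega$, then
\[
  \lambda_V(\omega)\le2\lambda_{V\cdot\xi F}(\omega)+\deg V\cdot\ln(1+\kappa)+C\,t(V)t(F).
\]
\end{Prop}

\begin{proof}
Put $G=\xi F$ and $T=t(F)$, so that $t(G)\ll T$. We use the notation of Lemma~\ref{lem:poisson} and normalize $|\omega|=1$.

Let $\beta\in V$. Since $F(\beta)=0$, Lemma~\ref{lem:distances}(1) gives $\|F\|_\omega\le C^T\|\omega-\beta\|$. Applied to $G$, it then gives
\[
  \|G\|_\beta^2\le2\kappa\|F\|_\omega+C^T\|\omega-\beta\|^2\le C^T(1+\kappa)\|\omega-\beta\|.
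\]
Equivalently,
\[
  |G(\beta)|^2\le C^T(1+\kappa)\,|G|^2\,|\beta|^{2\delta-1}\,|\omega\wedge\beta|,
\]
and this also holds for $\beta=0$.

Take $u=(S_1\omega,\dots,S_r\omega)$, where the $S_j$ have complex entries of modulus at most $1$. By \eqref{eq:factors}, the corresponding $\beta_i$ satisfy
\[
  \prod_i|\beta_i|\le C^d|f|,\qquad
  \prod_i|\omega\wedge\beta_i|\le C^d|\chi_\omega f|=C^d|f|\,|V(\omega)|.
\]
Multiply the bounds for $|G(\beta_i)|^2$ and take the maximum over the $S_j$. This yields
\[
  |\chi_\omega g|^2\le C^{dT}(1+\kappa)^d\bigl(|f|^\delta|G|^d\bigr)^2\,|V(\omega)|.
\]
By Lemma~\ref{lem:heights}(2), $|f|^\delta|G|^d\le C^{t(V)T}|g|$. Divide by $|g|^2$ and take logarithms.
\end{proof}

\subsection{Averaging}

\begin{Cor}\label{cor:average}
If $F$ is a cutting form for $V$, then
\[
  \av V\le2\av(V\cdot\xi F)+C\,t(V)t(F).
\]
\end{Cor}

\begin{proof}
Let $\varphi=(F\circ\gamma)/|F|$. Then $|\varphi|\le C^{t(F)}$ on $D_1$, and $(\xi F)\circ\gamma=|F|\,a\varphi'$. If $\varphi\equiv0$, apply Proposition~\ref{prop:rolle} with $\kappa=0$. Otherwise, by Lemma~\ref{lem:heights}(1), we may apply it at $\gamma(z)$ with
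\[
  \kappa(z)=C^{t(F)}|\varphi'(z)|^2/|\varphi(z)|
\]
whenever $\varphi(z)\neq0$.

The function $|\varphi|$ is subharmonic, so $\Delta|\varphi|$ is a positive measure. Away from the zeroes of $\varphi$ its density is $|\varphi'|^2/|\varphi|$. Fix a smooth $\psi\ge0$ with compact support in $D_1$ and equal to $1$ on $D_{1/4}$. Then
\[
  \int_{D_{1/4}}\frac{|\varphi'|^2}{|\varphi|}\le\int\psi\,\Delta|\varphi|=\int|\varphi|\,\Delta\psi\le C^{t(F)}.
\]
By concavity, $\EE\ln(1+\kappa)\le\ln(1+\EE\kappa)\ll t(F)$. It remains to average Proposition~\ref{prop:rolle}.
\end{proof}

The next lemma is needed only for the base cases of the induction.

\begin{Lem}\label{lem:submean}
If $\phi\le M$ is subharmonic in $D_1$ and $|z_0|\le1/e$, then
\[
  M-\EE\phi\le16\,(M-\phi(z_0)).
\]
\end{Lem}

\begin{proof}
We may assume $M=0$. The disc $B$ with centre $z_0$ and radius $1-1/e$ satisfies $D_{1/4}\subset B\subset D_1$. Since $\phi\le0$, the sub-mean value inequality gives
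\[
  \phi(z_0)\le\frac1{\operatorname{Area}B}\int_B\phi\le\frac1\pi\int_{D_{1/4}}\phi=\frac1{16}\EE\phi.\qedhere
\]
\end{proof}

\section{Finding low-$t$ cutting forms}

\subsection{A low-$t$ form in the ideal}

The following lemma is due to Nesterenko \cite[Corollary 3]{N85} for $K=\mathbb Q$; see also \cite[\S5.1]{BS}. Our proof uses Chardin's bound \cite{C}: the restrictions of the homogeneous polynomials of degree $T$ to a reduced complex projective variety of pure dimension $r$ and degree $d$ form a space of dimension at most $d\binom{T+r}{r}$.

\begin{Lem}\label{lem:small}
If $V$ has dimension $r\ge1$ and codimension $k$, then $I_V$ contains a form $P$ with $t(P)\ll t(V)^{1/k}$.
\end{Lem}

\begin{proof}
Let $d=\deg V$ and let $T\ge1$ be an integer. Let $\mathcal P$ be the set of homogeneous polynomials of degree $T$ with coefficients in $\{0,\dots,2^T-1\}$, so that $T^{n+1}\ll\ln\#\mathcal P$. A difference $P$ of distinct elements of $\mathcal P$ has $|P|\ge1$ and $t(P)\ll T$.

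Suppose that no such difference lies in $I_V$. The restrictions of the elements of $\mathcal P$ to $V$ lie in a complex space of dimension $N\ll dT^r$, normed by $M_V$. Their norms are at most $R=C^T$. By Lemma~\ref{lem:heights}(2), their mutual distances are at least $\varepsilon=C^{-t(V)T/d}$. Comparing volumes gives $\#\mathcal P\le(1+2R/\varepsilon)^{2N}$. Since $d\le t(V)$, it follows that
\[
  T^{n+1}\ll dT^r\cdot t(V)T/d,\qquad\text{that is,}\qquad T^k\ll t(V).
\]
So some difference lies in $I_V$ once $T$ exceeds a suitable constant times $t(V)^{1/k}$.
\end{proof}

\subsection{Leaving the ideal}

Call $V$ \emph{free} if for every form $Q$ there is $j\ge0$ with $\xi^jQ\notin I_V$. A variety that contains a free variety is free.

\begin{Prop}\label{prop:cutting}
A free variety $V$ of positive dimension and codimension $k$ has a cutting form $F_V$ with $t(F_V)\ll t(V)^{1/k}$.
\end{Prop}

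\begin{proof}
We use induction on $k$; for $k=1$ the argument does not invoke the induction hypothesis. Put $T=t(V)^{1/k}$ and take $P$ from Lemma~\ref{lem:small}. Let $\ell\ge1$ be least with $\xi^\ell P\notin I_V$. If $\ell\ll1$, then by Lemma~\ref{lem:heights}(1) we can take $F_V=x_i\,\xi^{\ell-1}P$, for any $x_i\notin I_V$. We shall either prove $\ell\ll1$ or meet another suitable cutting form on the way.

\medskip\noindent\emph{Contact with a generic trajectory.}
Take $b$ from Lemma~\ref{lem:distances}(3), and let $\omega(s)$ be the local solution of $\omega'=\xi(\omega)$ with $\omega(0)=b$. For a cycle $Z$ put
\[
  \mu(Z)=\lim_{s\to0}\frac{\lambda_Z(\omega(s))}{\ln(1/|s|)}.
\]
This is the least order of vanishing at $s=0$ of a coefficient of $\chi_{\omega(s)}f_Z$. It is additive in $Z$ by \eqref{eq:additive}, and it has the following properties.
\begin{enumerate}
\item[(a)] $\mu(W)=0$ if the variety $W$ does not contain $V$. Indeed, then $b\notin W$, and Lemma~\ref{lem:distances}(2) applies.
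\item[(b)] $\mu(\Div P)\ge\ell$. Indeed, $P(\omega(s))$ vanishes to order $\ell$, and Lemma~\ref{lem:heights}(3) applies.
\item[(c)] $\mu(V)\le1$. Indeed, $\xi^{\ell-1}P$ lies in $I_V$ and has a simple zero along $\omega(s)$. By Lemma~\ref{lem:distances}(1) and (3), $|s|/|V(\omega(s))|$ is therefore bounded near $0$.
\item[(d)] If $F$ is a cutting form for $W\supset V$ and $\xi F\in I_V$, then $\mu(W)\le2\mu(W\cdot\xi F)$. Indeed, $\varphi(s)=F(\omega(s))$ has a multiple zero at $0$, so near $0$ the function $|\varphi'|^2$ is at most a fixed multiple of $|\varphi|$. Hence Proposition~\ref{prop:rolle} applies at $\omega(s)$ with $\kappa$ independent of $s$.
\end{enumerate}

\medskip\noindent\emph{Descent to $V$.}
Starting from $Z_1=\Div P$, we construct cycles $Z_j$ of codimension $j=1,\dots,k$ with
\[
  t(Z_j)\ll T^j,\qquad \ell\le2^{j-1}\mu(Z_j).
\]
For $j=1$ these hold by Lemma~\ref{lem:heights}(3) and (b). Let $j<k$, and let $W$ run over the components of $Z_j$ that contain $V$, with multiplicities $m_W$. Each $W$ is free, so by induction it has a cutting form with $t(F_W)\ll t(W)^{1/j}\ll T$. If $\xi F_W\notin I_V$ for some $W$, then $F_W$ is a cutting form for $V$ and we are done. Otherwise put
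\[
  Z_{j+1}=\sum_Wm_W\,(W\cdot\xi F_W).
\]
Then $t(Z_{j+1})\ll t(Z_j)\,T$ by \eqref{eq:additive} and Lemma~\ref{lem:heights}. Also $\mu(Z_j)\le2\mu(Z_{j+1})$ by (a) and (d).

Finally, let $m$ be the multiplicity of $V$ in $Z_k$. By (a) and (c), $\mu(Z_k)\le m$. On the other hand,
\[
  m\,t(V)\ll t(Z_k)\ll T^k=t(V).
\]
Hence $\ell\le2^{k-1}m\ll1$.
\end{proof}

\section{The main theorem}

\subsection{The arithmetic D-property}

In our terminology, the definition of \cite[\S6.1]{BS} reads as follows.

\begin{Def}
The pair $(\xi,\Gamma)$ has the \emph{arithmetic D-property over $K$} if
$\ord_\Gamma V\ll t(V)^{n/\codim V}$ for all varieties $V$ of positive dimension that are not free.
\end{Def}

\subsection{Statement of the main theorem}

\begin{Thm}[{\cite[\S6.2]{BS}}]\label{thm:main}
If $(\xi,\Gamma)$ has the arithmetic D-property over $K$, then
\[
  \ord_\Gamma Z\le C\,t(Z)^{n/\codim Z}
\]
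for every cycle $Z$. In particular, $\ord_\Gamma I\le C\,t(I)^{n/\codim I}$ for every homogeneous unmixed ideal $I\subset K[x_0,\dots,x_n]$ with $0\le\dim I<n$.
\end{Thm}

\subsection{Corollaries}\label{sec:corollaries}

Taking $Z=\Div P$ and using Lemma~\ref{lem:heights}(3) gives the following, the case of constant $P$ being trivial.

\begin{Cor}\label{cor:forms}
Under the same hypothesis, every form $P$ satisfies
\[
  \max_{\omega\in\Gamma}\ln|P(\omega)|\ge\ln|P|-C\,t(P)^n.
\]
\end{Cor}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $K$ contain the coefficients of the affine field $\xi$. Homogenize its components to a common degree, put $p_0=0$, and replace $\gamma$ by $(1,\gamma)$. We are then in the setting of \S\ref{sec:setting}, and $\xi$ commutes with the substitution $x_0=1$. Let $R\ne0$ lie in all nonzero invariant primes, and let $\Sigma\subset\PP^n$ be the union of $\{R=0\}$ and the hyperplane at infinity.

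Suppose $V$ is not free, so that for some form $Q$ all $\xi^jQ$ vanish on $V$. For $(1,x)\in V$, consider the kernel of the ring homomorphism
\[
  \CC[x_1,\dots,x_n]\to\CC[[s]],\qquad q\mapsto\sum_j(\xi^jq)(x)\,s^j/j!.
\]
It is an invariant prime containing $Q(1,\cdot)\ne0$, so $R(x)=0$. Thus $V\subset\Sigma$.

Since $\gamma$ is Zariski dense, we can fix $\omega\in\Gamma-\Sigma$. Its distance from $\Sigma$ is a positive constant, so Lemma~\ref{lem:distances}(2) gives
\begin{equation}\label{eq:nonfree}
  \ord_\Gamma V\le\lambda_V(\omega)\ll\deg V.
\end{equation}
The arithmetic D-property follows. Apply Corollary~\ref{cor:forms} to the homogenization $P$ of $p$, which has $|P|\ge1$ and $t(P)\ll\deg p+\ln H$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Outline of the induction}

Since $\ord_\Gamma Z\le\av Z$, it suffices to prove
\begin{equation}\label{eq:goal}
  \av Z\ll t(Z)^{n/k},\qquad k=\codim Z.
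\end{equation}
We do so for $k=n,n-1,\dots,1$ in turn. If \eqref{eq:goal} holds for the varieties of codimension $k$, then for $Z=\sum m_iV_i$ we get from \eqref{eq:additive} and $n/k\ge1$ that
\[
  \av Z\le\sum m_i\av V_i+C\deg Z\ll\Bigl(\sum m_i\,t(V_i)\Bigr)^{n/k}\ll t(Z)^{n/k}.
\]
So at each stage we need only consider a variety $V$. Let $d=\deg V$ and $f=f_V$.

\subsection{Base case: dimension zero}

By \eqref{eq:factors}, there are vectors $\beta_1,\dots,\beta_d$ of norm $1$ with
\[
  \lambda_V(\gamma(z))=-\sum_i\ln|\gamma(z)\wedge\beta_i|+O(d).
\]
The function $\beta\mapsto\max_{\omega\in\Gamma}|\omega\wedge\beta|$ is continuous on the compact set $\{|\beta|=1\}$. It is positive because $\Gamma$ is not a single projective point, so it is at least $1/C$. Lemma~\ref{lem:submean}, applied to $\ln|\gamma(z)\wedge\beta_i|\le C$, gives $-\EE\ln|\gamma\wedge\beta_i|\ll1$. Hence $\av V\ll d\le t(V)$.

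\subsection{Base case: the arithmetic D-property}

Suppose that $V$ has positive dimension and is not free. The function $\phi(z)=\ln(|\chi_{\gamma(z)}f|/|f|)$ is a maximum of logarithms of moduli of holomorphic functions, so it is subharmonic. It is at most $Cd$, and it equals $-\lambda_V(\gamma(z))+O(d)$. Lemma~\ref{lem:submean} and the hypothesis give
\[
  \av V\le16\ord_\Gamma V+Cd\ll t(V)^{n/k}.
\]

\subsection{The induction step}

Suppose that $V$ is free and $k<n$. Let $F=F_V$ be given by Proposition~\ref{prop:cutting}. The cycle $V\cdot\xi F$ has codimension $k+1$, and by Lemma~\ref{lem:heights},
\[
  t(V\cdot\xi F)\ll t(V)t(F)\ll t(V)^{(k+1)/k}.
\]
Corollary~\ref{cor:average} and the induction hypothesis give
\[
  \av V\ll\bigl(t(V)^{(k+1)/k}\bigr)^{n/(k+1)}+t(V)^{(k+1)/k}\ll t(V)^{n/k}.
\]
This proves \eqref{eq:goal} and Theorem~\ref{thm:main}.\qed

\begin{Rem}[linear dependence on the height]
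For nonconstant $p$, the same proof improves Theorem~\ref{thm:intro} to
\[
  \ord_\gamma p\ll(\deg p)^{n-1}(\deg p+\ln H).
\]
To see this, fix an integer $L\ge1$ and redefine $t=\deg+h/L$ throughout. The two quantities $A$ in the proof of Lemma~\ref{lem:heights} are then $O(Lt(F))$ and $O(Lt(V)t(G))$. So the upper bounds for $t$ hold with constants independent of $L$, while the exponents of $C$ in that lemma and the errors $Ct(V)t(F)$ in \S\ref{sec:rolle} acquire a factor $L$. In Lemma~\ref{lem:small}, take coefficients below $2^{LT}$; both sides of the count are multiplied by $L$. Proposition~\ref{prop:cutting} is unchanged, and by \eqref{eq:nonfree} both base cases give $\av V\ll\deg V$. Thus $\av Z\ll L\,t(Z)^{n/k}$. Now take $Z=\Div P$ and $L=1+\lfloor h(P)/\deg P\rfloor$, so that $t(P)\le2\deg P$.
\end{Rem}

\section{Appendix: calculations with Chow forms}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
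If $u_1,\dots,u_r$ have infinitely many common points on $V$, every hyperplane contains one of them. Then $f(u_0,u)\equiv0$ and we take all $\beta_i=0$. Otherwise the zero set of $f(\cdot,u)$ is the union of the hyperplanes dual to the finitely many common points, and this gives the factorization. The product $\prod G(\beta_i)$ does not depend on the order or the scaling of the factors.

Let $u$ consist of indeterminates. Then $g=\prod G(\beta_i)\in\overline{K(u)}$ is Galois invariant, so $g\in K(u)$. If $\mathcal O\supset K[u]$ is a valuation ring of $\overline{K(u)}$, Gauss's lemma lets us choose the factorization with all $\beta_i\in\mathcal O^{n+1}$. So $g$ lies in every such ring, and hence in $K[u]$. Every specialization of $K[u]$ to an algebraically closed field extends to some such $\mathcal O$, so $g(u)=\prod G(\beta_i)$ for all $u$.

It follows that $g(u)=0$ exactly when $u_1,\dots,u_r$ have a common point on $V\cap\{G=0\}$, a set of pure dimension $r-1$. Up to a scalar, $g$ is thus a product of powers of the Chow forms of its components. This defines $V\cdot G$. Multiplying $u_1$ by $c$ amounts to multiplying every $\beta_i$ by $c$, so the degree is $d\delta$.
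\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heights}]
Suppose that a nonzero polynomial $q$ over $K$ satisfies $|q|_v\le A_v$ for all $v$, where almost all $A_v$ equal $1$. Put $A=\sum_v\ln A_v$. Then
\begin{equation}\label{eq:liouville}
  h(q)\le A,\qquad |q|\ge e^{-A}A_{\rm id},
\end{equation}
the second because $0\le h(q)\le\ln|q|+A-\ln A_{\rm id}$.

(1) Apply \eqref{eq:liouville} to $\xi F$ with $A_v=|F|_v\max_i|p_i|_v$, multiplied by $C^{\deg F}$ if $v$ is archimedean. Here $A=h(F)+O(\deg F)$.

(2) For complex $u$ we have $|g(u)|\le M_V(G)^d\prod|\beta_i|^\delta$. Taking the maximum over $|u_j|\le1$ and using \eqref{eq:factors},
\begin{equation}\label{eq:upper}
  |g|\le C^{d\delta}|f|^\delta M_V(G)^d.
\end{equation}
Since $M_V(G)\le C^\delta|G|$, this gives $|g|_v\le C^{d\delta}|f|_v^\delta|G|_v^d$ for $v={\rm id}$. The same argument works for every embedding $K\to\CC$.

For non-archimedean $v$, take $u$ indeterminate and extend the Gauss norm from $K(u)$ to $\overline{K(u)}$. Gauss's lemma gives $\prod|\beta_i|_v=|f|_v$, so $|g|_v\le|f|_v^\delta|G|_v^d$.

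Now \eqref{eq:liouville} applies with $A=\delta h(V)+d\,h(G)+O(d\delta)\ll t(V)t(G)$. It yields the bounds for $t(V\cdot G)$ and $|g|$. Comparing the latter with \eqref{eq:upper} gives the bound for $M_V(G)$.

(3) Here $d=t(\PP^n)=1$. Let $|\omega|=1$ and $u_j=S_j\omega$, with entries of $S_j$ of modulus at most $1$. Then $\beta_1$ is a multiple of $\omega$ and $|\beta_1|\le C$. Hence $|\chi_\omega g|\le C^{\deg P}|P(\omega)|$, and both claims follow from (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distances}]
(1) Normalize $|F|=|\omega|=|\beta|=1$ and choose $j$ with $|\omega_j|=1$. The vectors $\omega_j\beta$ and $\beta_j\omega$ lie in the unit polydisc and differ by at most $\|\omega-\beta\|$. There $F$ is Lipschitz with constant $C^{\deg F}$. It remains to note that $|F(\omega_j\beta)|=|F(\beta)|$ and $|F(\beta_j\omega)|\le|F(\omega)|$.

(2) Let $|\omega|=1$ and $\rho=\rho_{\omega,V}$. Since $\rho|\beta_i|\le|\omega\wedge\beta_i|$, \eqref{eq:factors} and \eqref{eq:norms} give, for every complex $u$,
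\[
  \rho^d\max_{|u_0|\le1}|f(u_0,u)|\le C^d\max_{|S_0|\le1}|f(S_0\omega,u)|.
\]
The $r+1$ vector arguments of $f$ play symmetric roles. Applying this to each in turn gives $\rho^{(r+1)d}|f|\le C^d|\chi_\omega f|$.

(3) Choose a complex $u$ whose entries are algebraically independent over $K$, and put $b=\beta_1$. For a nonconstant form $G\notin I_V$ we have $\prod G(\beta_i)=g(u)\ne0$, so $G(b)\ne0$. The polynomial $f(\cdot,u)$ is irreducible over $K(u)$. It therefore has no repeated factor, and $\beta_1,\dots,\beta_d$ are distinct projective points.

Since $u_j\cdot b=0$, we can write $u_j=S_jb$ with complex skew-symmetric $S_j$ for $1\le j\le r$. For $\omega$ near $b$, let $\beta_i(\omega)$ be the vectors attached to $(S_1\omega,\dots,S_r\omega)$. As $\omega\to b$ we have $f(\cdot,S_1\omega,\dots,S_r\omega)\to f(\cdot,u)\ne0$, so after renumbering $\beta_i(\omega)\to\beta_i$ in $\PP^n$. Dividing the two relations \eqref{eq:factors} shows that $\prod_i\|\omega-\beta_i(\omega)\|$ is at most a fixed multiple of $|V(\omega)|$. The factors with $i\ge2$ stay away from zero, and the first factor is at least $\rho_{\omega,V}$.
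\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
G.~Binyamini, \emph{Multiplicity estimates, analytic cycles and Newton polytopes}, arXiv:1407.1183.

\bibitem{BHKS}
G.~Binyamini, N.~Hirata-Kohno, M.~Kawashima and Y.~Salant, \emph{Counting theorems for algebraic relations}, arXiv:2604.15189.

\bibitem{BS}
G.~Binyamini and Y.~Salant, \emph{Sharp zero estimates for trajectories of polynomial vector fields}, arXiv:2609.24148.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{C}
M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{N85}
Yu.~V. Nesterenko, \emph{Estimates for the characteristic function of a prime ideal}, Math. USSR-Sb. \textbf{51} (1985), 9--32.

\bibitem{N96}
Yu.~V. Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. \textbf{187} (1996), 1319--1348.

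\bibitem{NP}
Yu.~V. Nesterenko and P.~Philippon (eds.), \emph{Introduction to Algebraic Independence Theory}, Lecture Notes in Math. 1752, Springer, 2001.

\bibitem{P}
P.~Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. IH\'ES \textbf{64} (1986), 5--52.

\end{thebibliography}

\end{document}
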